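\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\Piv}{\mathrm{Piv}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Sf}{\mathfrak{S}}

\title{The gel point of ideal Olympic gels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
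\maketitle

\begin{abstract}
An Olympic gel is a network of ring polymers held together by topological links only. We study its ideal version: a Poisson cloud of independent $N$-step random polygons in $\R^3$, in which two polygons are joined when their linking number is not zero. We prove that the critical density is asymptotic to $\lambda_\lk N^{-3/2}$, with the same constant for Gaussian polygons, equilateral polygons and a large class of other step distributions. In particular, the mean number of rings linked to a given ring at the gel point has a universal limit.

The constant $\lambda_\lk$ is the percolation threshold of Brownian loops that are joined when they intersect or link. We show that it is strictly smaller than the threshold for intersections alone.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Following de Gennes \cite{dG}, a network of ring polymers that are interlocked, but not chemically bonded to one another, is called an \emph{Olympic gel}. In its ideal version, the rings are independent closed random walks. Let $\xi$ be a centred random vector in $\R^3$ with identity covariance matrix, and let $S_n$ be the sum of $n$ independent copies of $\xi$. We assume throughout that
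\begin{equation}\label{E:step}
\E[e^{a|\xi|^2}]<\infty \text{ for some } a>0, \qquad S_{n_0} \text{ has a bounded density for some } n_0\ge1 .
\end{equation}
The \emph{ring} with $N$ steps is the polygon with vertices $S_0,\dots,S_N$, conditioned on $S_N=0$. Gaussian polygons and equilateral polygons (with $\xi$ uniform on the sphere of radius $\sqrt3$) are both covered by \eqref{E:step}. The gel $\mathcal G_{N,\rho}$ is obtained by rooting an independent ring at each point of a Poisson point process of density $\rho$ in $\R^3$. Its rings are almost surely pairwise disjoint.

\begin{definition}[Clusters]
Two loops $\alpha,\beta$ are \emph{linked} if they are disjoint and their linking number $\lk(\alpha,\beta)$ is not zero. They are \emph{joined}, which we write $\alpha\bowtie\beta$, if they intersect or are linked. The \emph{clusters} of a collection of loops are the connected components of the graph defined by $\bowtie$.
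\end{definition}

The object of this article is the \emph{gel point}
\[
\rho_c(N)=\inf\{\rho>0:\P(\mathcal G_{N,\rho}\text{ has an infinite cluster})>0\}.
\]
A ring has diameter of order $\sqrt N$, so gelation is expected near the overlap density $N^{-3/2}$. This order of magnitude is not hard to confirm. The question is whether $N^{3/2}\rho_c(N)$ converges and, if so, whether the limit depends on the microscopic structure of the polymer. Universality is not obvious, since two rings that come within a few steps of each other can be linked or unlinked by moving a single vertex.

\smallskip
\noindent\textbf{Main difficulties, phenomenology and contribution.}
Rescaled rings converge to Brownian loops, but two Brownian loops in $\R^3$ intersect with positive probability, and their linking number is then undefined. We show that in this case the approximating polygons are linked with probability tending to one. Microscopic links thus become intersections in the limit, whereas macroscopic links remain links.

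This describes any bounded region, which does not suffice to locate a percolation threshold. The connections that decide percolation could conceivably be carried by the rare pairs of rings on which the approximation fails, or by rare rings that are very large or very hard to connect to. Our main tool, Proposition \ref{P:key}, rules this out. It bounds the probability that a region is pivotal in terms of the derivative in the intensity, with constants that do not depend on $N$ or on the volume.

\subsection{Main results}

Root an independent Brownian bridge of duration $1$ at each point of a Poisson point process of intensity $\lambda$ in $\R^3$. This collection of loops has two natural thresholds:
\begin{align*}
\text{links and intersections:}\qquad \lambda_\lk&=\inf\{\lambda>0:\P(\text{there is an infinite cluster})>0\},\\
\text{intersections only:}\qquad \lambda_\cap&=\text{the same, with $\alpha\bowtie\beta$ replaced by $\alpha\cap\beta\ne\varnothing$}.
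\end{align*}

\begin{theorem}[Gel point]\label{T:gel}
We have $0<\lambda_\lk<\infty$ and, for every step distribution satisfying \eqref{E:step},
\[
\lim_{N\to\infty}N^{3/2}\rho_c(N)=\lambda_\lk .
\]
Moreover, at density $\rho_c(N)$, the mean number of rings linked to a typical ring converges to
\[
\lambda_\lk\int_{\R^3}\P(\gamma\bowtie x+\gamma')\,\d x\in(0,\infty),
\]
where $\gamma,\gamma'$ are independent Brownian bridges of duration $1$ from $0$ to $0$.
\end{theorem}

The proof is given in Section \ref{S:gel}. Our second result says that macroscopic links lower the gel point by a factor which does not tend to one.

\begin{theorem}[Strict inequality]\label{T:strict}
We have $\lambda_\lk<\lambda_\cap$.
\end{theorem}

This is proved in Section \ref{S:strict}, using Brownian loops that follow a polygon so closely that they link their neighbours without touching anything.

\begin{remark}
One may instead join two rings whenever they form a non-split link. The resulting threshold is at most $\rho_c(N)$, and it is at least $cN^{-3/2}$ by the proof of Lemma \ref{L:nondeg}. We do not prove that it converges after rescaling. Rings with excluded volume are not treated either.
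\end{remark}

\subsection{Literature review}

\noindent\textbf{Olympic gels.}
For flexible rings, the work on gelation that we know of consists of scaling arguments and simulations; see \cite{dG,RGG,FLS}. Percolation of linked rigid circles was considered by Diao and Janse van Rensburg \cite{DJ}. Related models describe the interlocked DNA rings of kinetoplasts \cite{DHKVA,SM}. Diao \cite{Diao} studied the probability that two long random polygons form a non-split link. We are not aware of an earlier proof that the rescaled gel point of random polygons converges.

\smallskip
\noindent\textbf{Entanglement and Brownian percolation.}
Entanglement percolation on $\Z^3$ is a lattice relative of the present model; see \cite{GH} and the recent article \cite{DSS}. Percolation of Brownian trajectories through their intersections was studied in \cite{EMP} for paths of fixed duration, and in \cite{JL} for the three-dimensional Brownian loop soup.

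\smallskip
\noindent\textbf{Methods.}
We compare thresholds by the interpolation method of Aizenman and Grimmett \cite{AG}. Its version for Poisson ensembles of loops appears in the work of Chang \cite{Chang} and of Jego and Lupu \cite[Section 8]{JL}. There, the measures of two kinds of pivotal loops are compared for every pair of target sets. Our comparison holds only after averaging over the targets. It is closer to the way the influence of large balls is controlled in \cite{DRT}. In Section \ref{S:pair} we bound a bilinear form by applying the Littlewood--Offord inequality of Erd\H os \cite{Erdos} conditionally, an idea familiar from quadratic Littlewood--Offord theory \cite{CTV}.

\smallskip
\noindent\textbf{Organisation.}
After some preliminaries, Part \ref{PartA} establishes two facts about linking numbers. Part \ref{PartB} concerns percolation. It states the key estimate, derives both theorems from it, and ends with its proof.

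\section{Preliminaries}

\subsection{Notations}

\begin{itemize}
\item $B(x,L)$ is the closed Euclidean ball, $Q_z=z+[-\frac12,\frac12]^3$ for $z\in\Z^3$, and $e_1=(1,0,0)$.
\item A \emph{loop} is a continuous map $\alpha:[0,1]\to\R^3$ with $\alpha(0)=\alpha(1)$. This point is its \emph{root}, and $\|\alpha\|=\max_t|\alpha(t)|$.
\item For disjoint loops, $\lk(\alpha,\beta)$ is the degree of the map $(s,t)\mapsto(\alpha(s)-\beta(t))/|\alpha(s)-\beta(t)|$. It depends only on the homology class of each loop in the complement of the other. Hence it is additive in each argument and invariant under deformations that keep the loops disjoint. It vanishes for loops lying in disjoint convex sets.
\end{itemize}

\subsection{Setup}\label{SS:setup}

Let $\gamma^N(t)=N^{-1/2}S_{Nt}$, $0\le t\le1$, be the rescaled ring, interpolated linearly. Let $\gamma$ be a Brownian bridge of duration $1$ from $0$ to $0$. After rescaling, the density $\rho$ becomes the intensity $\lambda=N^{3/2}\rho$.

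Fix $m\ge1$ and cut $\gamma^N$ at the times $\lfloor iN/m\rfloor/N$ into pieces $P_1^0,\dots,P_m^0$. Given the cut points, these pieces are independent. Let $P_1^1,\dots,P_m^1$ be a conditionally independent copy of them. We parametrise each piece linearly by $[0,1]$, and write $D_i$ for the loop made of $P_i^1$ followed by the reversal of $P_i^0$. We use the same notations for $\gamma$, which is cut at the \emph{mesh times} $i/m$.

\begin{lemma}\label{L:ring}
There are $c,C>0$ such that $\P(\|\gamma^N\|\ge t)\le Ce^{-ct^2}$ for all $t>0$ and all large $N$. For each $m$, the $2m$ pieces associated with $\gamma^N$ converge jointly in law to those associated with $\gamma$.
\end{lemma}

\begin{proof}
For $n\ge2n_0$, $S_n$ has a continuous density $f_n$, and $n^{3/2}f_n(\sqrt n\,\cdot)$ converges uniformly to the standard Gaussian density \cite[Theorem 19.1]{BR}. The first $\lceil N/2\rceil$ steps of the ring therefore have a density at most $\sup f_{\lfloor N/2\rfloor}/f_N(0)\le C$ with respect to independent steps. So do the last $\lceil N/2\rceil$ steps. The tail bound follows from the exponential maximal inequality, and the tightness of $\gamma^N$ follows from Donsker's theorem. Each of the two families of pieces forms a ring with the law of $\gamma^N$, so the pieces are tight. Their finite-dimensional densities are products and ratios of the functions $f_n$. These converge pointwise, and Scheff\'e's lemma concludes.
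\end{proof}

From now on $\gamma^N$ and $\gamma$ are coupled so that $\|\gamma^N-\gamma\|\to0$ in probability.

\subsection{Classical lemmas}

The following formulas can be found in \cite[Chapters 4 and 19]{LP}. For an event $A$ and a point configuration $\omega$, write $\Delta_v(\omega)=\mathbf 1_A(\omega+v)-\mathbf 1_A(\omega)$.

\begin{lemma}[Mecke and Russo formulas]
If $\omega$ is a Poisson process with intensity $\theta$ and $F\ge0$, then
\[
\E\sum_{v\in\omega}F(v,\omega-v)=\int\E[F(v,\omega)]\,\theta(\d v).
\]
If $\theta_t$ is a combination of finitely many finite measures with smooth nonnegative coefficients, then $\frac{\d}{\d t}\P_t(A)=\int\E_t[\Delta_v]\,\dot\theta_t(\d v)$.
\end{lemma}

\begin{lemma}[Littlewood--Offord inequality \cite{Erdos}]
If $a_1,\dots,a_n$ are nonzero reals and $\epsilon$ is uniform on $\{0,1\}^n$, then $\sum_i a_i\epsilon_i$ takes any given value with probability at most $n^{-1/2}$.
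\end{lemma}

We also use some standard facts about Brownian motion in $\R^3$ \cite{MP,PS}. Points and segments are polar, a Brownian arc is almost surely not polar, and the irregular points of a compact set form a polar set. Finally, a Brownian bridge stays uniformly close to any given path with the same endpoints with positive probability. Suppose that an open event for finitely many independent bridges is possible for every choice of endpoints in a compact set. By lower semicontinuity, its probability is then bounded below on that set. We refer to this as the \emph{support theorem}.

\part{Linking numbers}\label{PartA}

\section{From intersections to links}\label{S:pair}

Let $(\gamma,\gamma^N)$ and $(\gamma',\gamma'^N)$ be independent coupled pairs, translated so as to be rooted at $0$ and $x\ne0$ respectively. Two segments are disjoint for almost every relative translation. We may and do restrict to those $x$ for which, for all $N$ and $m$, the pieces associated with $\gamma^N$ almost surely avoid those associated with $\gamma'^N$. This excludes a Lebesgue-null set of $x$.

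\begin{proposition}\label{P:pair}
As $N\to\infty$, $\mathbf 1\{\gamma^N\bowtie\gamma'^N\}-\mathbf 1\{\gamma\bowtie\gamma'\}\to0$ in probability.
\end{proposition}

An \emph{$n$-clasp} is a family of $n$ pairs $(i_k,j_k)$, together with $n$ pairwise disjoint open balls, such that $D_{i_k}$ and $D'_{j_k}$ are linked and lie in the $k$-th ball. The existence of an $n$-clasp is an open condition on the pieces. It is not affected by exchanging the two copies of a piece.

\begin{lemma}\label{L:clasp}
For Brownian loops and every $n$, $\P(\gamma\cap\gamma'\ne\varnothing,\text{ no $n$-clasp})\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{P:pair}, assuming Lemma \ref{L:clasp}]
On the event that $\gamma$ and $\gamma'$ are disjoint, the claim follows from the invariance of $\lk$ under deformations. It remains to show that
\begin{equation}\label{E:goal}
\P(\gamma\cap\gamma'\ne\varnothing,\ \lk(\gamma^N,\gamma'^N)=0)\to0 .
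\end{equation}
We first prove that, for the pieces of the polygons,
\begin{equation}\label{E:LO}
\P(\lk(\gamma^N,\gamma'^N)=0,\text{ there is an $n$-clasp})\le 4/n+2/\sqrt n .
\end{equation}
Choose independent uniform $\epsilon,\epsilon'\in\{0,1\}^m$, and build the two rings from the pieces $P_i^{\epsilon_i}$ and $P_j'^{\epsilon'_j}$ instead. This does not change the left hand side of \eqref{E:LO}. By additivity, the linking number of the new rings is
\[
\lk(\gamma^N,\gamma'^N)+\sum_i\epsilon_i\lk(D_i,\gamma'^N)+\sum_j\epsilon'_j\lk(\gamma^N,D'_j)+\sum_{i,j}\epsilon_i\epsilon'_j\lk(D_i,D'_j).
\]
Condition on the pieces, fix an $n$-clasp, and condition on the bits whose indices are not in it. Since $\lk(D_{i_k},D'_{j_l})=0$ for $k\ne l$, the coefficient of $\epsilon_{i_k}$ has the form $a_k+\epsilon'_{j_k}c_k$ with $c_k\ne0$. These $n$ coefficients are independent, and each is nonzero with probability at least $1/2$. By Chebyshev's inequality, at least $n/4$ of them are nonzero, except with probability $4/n$. The Littlewood--Offord inequality, applied conditionally on $\epsilon'$, gives \eqref{E:LO}.

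For $\eps>0$, the condition ``the two loops are within distance $\eps$ and there is no $n$-clasp'' is closed. By Lemma \ref{L:ring} and \eqref{E:LO}, the limit superior in \eqref{E:goal} is therefore at most
\[
4/n+2/\sqrt n+\P(\mathrm{dist}(\gamma,\gamma')\le\eps,\text{ no $n$-clasp}),
\]
where the last event concerns the Brownian pieces. Let $\eps\to0$, then $m\to\infty$, and then $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:clasp}]
Put $h=m^{-1/2}$ and $p_j=\gamma'(j/m)$. Call a pair $(i,j)$ \emph{close} if the endpoints of the $j$-th piece of $\gamma'$ lie in $B(p_j,2h)$ and those of the $i$-th piece of $\gamma$ lie in $B(p_j+5he_1,h)$. Condition on the positions at all mesh times. If $(i,j)$ is close, then by scaling and the support theorem, $D_i$ and $D'_j$ are linked and lie in $B(p_j,10h)$ with probability at least $c>0$. Close pairs whose points $p_j$ are more than $20h$ apart involve different pieces, so these events are independent. It is thus enough to show that, on $\{\gamma\cap\gamma'\ne\varnothing\}$, the maximal number of such separated close pairs tends to infinity in probability.

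Almost surely, neither loop visits the root of the other. It therefore suffices to work on the event $E=\{\gamma[0,T]\cap\gamma'[0,T]\ne\varnothing\}$ for a fixed $T<1$. Fix $T<T'<T''<1$. We will only look at times up to $T''$, so by absolute continuity we may take $\gamma,\gamma'$ to be independent Brownian motions. The first point at which $\gamma$ hits $\gamma'[0,T]$ is almost surely regular for this set, and is never revisited. Hence $\gamma[0,T']\cap\gamma'[0,T]$ is infinite on $E$.

We will use the following observation twice. Let $Z$ be a Brownian motion and let $(F_k)$ be a locally finite family of closed sets, independent of $Z$, at mutual distances at least $\delta/2$. When $Z$ first hits one of them, at time $\tau$, choose a ball of radius $h$ centred within $6h$ of $Z(\tau)$, using only the sets and the past of $Z$. Call the visit \emph{successful} if $Z$ is in this ball at two consecutive mesh times in $[\tau,\tau+3/m]$. By the strong Markov property, this has conditional probability at least $c'>0$. If we resume the search for a new set only at time $\tau+3/m$, the successes dominate independent Bernoulli variables. With probability $1-o(1)$ as $m\to\infty$, $Z$ never moves by $\delta/2$ within time $3/m$ before time $1$, and then no first visit is missed. Consequently, for every $M$,
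\begin{equation}\label{E:visits}
\P(Z\text{ hits at least $M$ sets by time $T'$, with fewer than $c'M/2$ successes})\le C/M+o(1).
\end{equation}

Tile $\R^3$ by closed cubes of side $\delta$, and split them into eight classes according to the parity of their coordinates. Cubes in one class are at mutual distances at least $\delta$. Given $M$, if $\delta$ is small then, on $E$ and up to a small probability, some class has $M$ cubes that meet $\gamma[0,T']\cap\gamma'[0,T]$. We argue separately for each class $(C_k)$.

First apply \eqref{E:visits} to $Z=\gamma'$, the sets $F_k=C_k\cap\gamma[0,T']$, and the balls $B(\gamma'(\tau),h)$. Let $F'_k$ be the union of the balls $B(p_j,h)$ over those $j\le mT''$ such that $|p_j-p_{j-1}|\le2h$ and $p_j$ is within distance $h$ of $C_k$. A successful visit to $F_k$ implies that $\gamma$ hits $F'_k$ by time $T'$. The sets $F'_k$ depend only on $\gamma'$, and are at mutual distances at least $\delta/2$ when $m$ is large.

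Now apply \eqref{E:visits} to $Z=\gamma$ and the sets $F'_k$. When $\gamma(\tau)\in B(p_j,h)$, choose the ball $B(p_j+5he_1,h)$. Each success produces a close pair, and for large $m$ different values of $k$ give points more than $20h$ apart. We obtain of order $M$ separated close pairs, except with probability $C/M+o(1)$. Since $M$ is arbitrary, the lemma follows.
\end{proof}

\section{A Brownian loop can be linked}

Call a closed polygon \emph{rational} if its vertices have rational coordinates. A Brownian loop whose root is on no rational segment almost surely avoids all rational polygons.

\begin{lemma}\label{L:linkable}
Almost surely, such a loop is linked with rational triangles of arbitrarily small diameter.
\end{lemma}

\begin{proof}
A rational polygon is a sum, as a cycle, of arbitrarily small rational triangles. By additivity, it suffices to show that the event $Z$ that $\gamma$ is linked with no rational polygon has probability zero.

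Let $m=4^n$, and let $\mathcal F_m$ be generated by the positions at the mesh times. With probability tending to one, some piece has its endpoints within distance $2^{-n}$ of each other. Let $i$ be the first such index. Place near these endpoints a translate, by an element of $2^{-n}\Z^3$, of a fixed rational triangle scaled by $2^{-n}$, at distance between $2^{-n}$ and $C2^{-n}$ from them. By the support theorem, $D_i$ is linked with this triangle with conditional probability at least $c>0$. In that case $\gamma$, and the loop obtained from it by resampling the $i$-th piece, cannot both belong to $Z$. These two loops have the same conditional law, so $\P(Z\mid\mathcal F_m)\le1-c/2$. L\'evy's zero-one law now gives $\P(Z)=0$.
\end{proof}

\part{Percolation of rings}\label{PartB}

\section{Pivotal regions}

\subsection{The key estimate}

A \emph{system} consists of a probability space $(M,\nu)$ of marks, an integer radius $r\ge2$ depending on the mark, and an adjacency relation $\sim$ on the set $\R^3\times M$ of \emph{vertices}. The relation is measurable, symmetric and translation invariant. A vertex $v$ with root $x$ has the ball $B(v)=B(x,r(v))$, and we require that adjacent vertices have intersecting balls. Put $\mu=\mathrm{Leb}\otimes\nu$ and let $\omega$ be a Poisson process with intensity $\lambda\mu$.

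Fix $R\ge2$. We add to the graph two \emph{terminals}: the \emph{source} $B(0,1)$ and the \emph{sink} $\{|x|\ge R\}$. A vertex is adjacent to a terminal when its ball meets it. Let $A=A_R$ be the event that the terminals are connected. It depends only on the vertices whose balls meet $B(0,R)$, and these have finite total intensity under (H1) below. By local finiteness and translation invariance, there is an infinite cluster with positive probability if and only if $\inf_R\P(A_R)>0$. We write
\[
I=\partial_\lambda\P(A)=\int\E[\Delta_v]\,\mu(\d v),
\]
and we call $v$ \emph{pivotal} for $\omega$ if $\Delta_v(\omega)=1$.

When $A$ fails, let $\Xc$ and $\Yc$ be the clusters of the source and of the sink. Such a cluster \emph{reaches} a set if its terminal, or the ball of one of its vertices, meets that set. Define
\[
\Piv(x,L)=\{A\text{ fails, and both $\Xc$ and $\Yc$ reach }B(x,L)\}.
\]
If $A$ fails but can be made to hold by adding vertices whose balls lie in $B(x,L)$, then $\Piv(x,L)$ occurs.

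We consider the following hypotheses, with parameters $b,\delta\in(0,1)$ and an integer $k$. All the families of sets below are covariant under translations by $\Z^3$.
\begin{itemize}
\item[(H1)] $\nu(r\ge t)\le b^{-1}e^{-bt^2}$ for all $t>0$.
\item[(H2)] There are pairwise disjoint sets of vertices $O_y$ and $O_e$, indexed by the sites and edges of $\Z^3$, with finite $\mu$-measure at least $b$. If $y$ is an endpoint of $e$, every vertex of $O_y$ is adjacent to every vertex of $O_e$. Also $Q_y\subset B(v)$ for $v\in O_y$.
\item[(H3)] There are sets $H_y$ of \emph{hooks}, disjoint from $O_y$ and rooted in $B(y,k)$, each hook in $H_y$ being adjacent to every vertex of $O_y$. Say that $v$ is \emph{hooked to $y$} if $\mu\{u\in H_y:u\sim v\}\ge1/k$. Say that $v$ is \emph{regular} if it is hooked to $z$ or to $z+e_1$ for every $z$ such that $Q_z$ meets $B(v)$. Then the irregular vertices rooted in $Q_0$ have $\mu$-measure at most $\delta$.
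\end{itemize}

\begin{proposition}\label{P:key}
For all $b\in(0,1)$ and $\Lambda>1$, there are $\delta,C>0$ with the following property. For every $k$ there is $K<\infty$ such that, for every system satisfying \textup{(H1)--(H3)}, all $\lambda\in[1/\Lambda,\Lambda]$, $R\ge2$ and $L\ge1$,
\begin{equation}\label{E:key}
\int_{\R^3}\P(\Piv(x,L))\,\d x\le Ke^{CL}I .
\end{equation}
\end{proposition}

It is essential that $\delta$ does not depend on $k$. This lets us satisfy (H3) by taking $k$ large, with no quantitative information on how hard it is to connect to a given loop. The proof is postponed to Section \ref{S:key}. One consequence is that unlikely local configurations contribute little to pivotality.

\begin{corollary}\label{C:local}
In the setting of Proposition \ref{P:key}, there is $K_L=K_L(b,\Lambda,k)$ such that the following holds. If $F$ is an event determined by the vertices whose balls meet $B(0,L)$, and $F_x$ is its translate by $x$, then
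\[
\int\P(\Piv(x,L)\cap F_x)\,\d x\le K_L\,\P(F)^{1/2}I .
\]
\end{corollary}

\begin{proof}
Remove all vertices whose balls meet $B(x,L)$. Let $r_*$ be their largest radius, or $0$ if there are none, and let $\omega'$ be what remains. Then $\omega'$ is independent of $(F_x,r_*)$. Its law is that of $\omega$ conditioned on an event of probability at least $c(L,b,\Lambda)>0$. If $\omega\in\Piv(x,L)$, then $\omega'\in\Piv(x,L+2r_*)$: follow a path from each terminal until just before its first removed vertex. By \eqref{E:key}, the integral is at most $c^{-1}KI\,\E[\mathbf 1_Fe^{C(L+2r_*)}]$. We conclude with the Cauchy--Schwarz inequality and (H1).
\end{proof}

\subsection{Two families of systems}

In both families, the mark includes an independent label $\sigma\in\{0,1\}$, equal to $1$ with probability $s$. The \emph{curves} of a vertex are the loops in its mark, translated to its root.

\begin{itemize}
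\item In $\Sf(N,s)$, the mark is $(\gamma,\gamma^N,\sigma)$ and $r=2+\lceil\max(\|\gamma\|,\|\gamma^N\|)\rceil$. Two vertices that both have label $1$ are adjacent when their polygons are joined. Any other two vertices are adjacent when their Brownian loops are joined. Thus $s=1$ is the rescaled gel and $s=0$ is the Brownian model.
\item In $\Sf'(\kappa,s)$, the mark is $(\gamma,\sigma)$ and $r=2+\lceil\|\gamma\|\rceil$. A vertex is \emph{mute} if $\sigma=0$ and $r>\kappa$. Two vertices are adjacent if their loops intersect, or if their loops are linked and neither vertex is mute.
\end{itemize}

In the first family, let $\chi(v,u)$ be the indicator that the polygons of $v,u$ are joined and their Brownian loops are not, or conversely. For independent marks at $0$ and $x$, Proposition \ref{P:pair}, Lemma \ref{L:ring} and dominated convergence give
\begin{equation}\label{E:dN}
d_N:=\int_{\R^3}\E[\chi(v,u)]\,\d x\longrightarrow0 .
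\end{equation}

\begin{lemma}\label{L:hyp}
There is $b>0$ such that, for every $\delta>0$, there are $k$ and $N_0$ for which \textup{(H1)--(H3)} hold in $\Sf(N,s)$ and in $\Sf'(\kappa,s)$, for all $N\ge N_0$, $\kappa\ge k$ and $s\in[0,1]$.
\end{lemma}

\begin{proof}
Hypothesis (H1) follows from Lemma \ref{L:ring}.

Put $\eta=1/20$. Let $\Gamma_y$ be the horizontal circle of radius $1/4$ centred at $y\in\Z^3$, rooted at $y+e_1/4$. For each edge $e=yy'$, choose covariantly a smooth loop $\Gamma_e$ rooted at the midpoint of $e$, at distance more than $2\eta$ from $\Gamma_y\cup\Gamma_{y'}$ and linked with both circles. Let $O_y$, respectively $O_e$, consist of the vertices all of whose curves are within uniform distance $\eta$ of $\Gamma_y$, respectively $\Gamma_e$. These sets are disjoint, as can be seen from their roots. Their measures are bounded below for large $N$, by the support theorem. We take $k$ larger than the radii of all their vertices, so that none of them is mute. Then (H2) holds.

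Let $H_y$ consist of the vertices with $r\le k$, rooted in $B(y,k)$, all of whose curves are linked with $\Gamma_y$ and at distance more than $\eta$ from it. They are adjacent to all of $O_y$.

Consider a Brownian loop $\alpha$ rooted at $x$, and a site $z$. For at least one $y\in\{z,z+e_1\}$, the point $x$ is at distance more than $3\eta$ from $\Gamma_y$. Almost surely, $\alpha\cap B(x,\eta/2)$ is not polar. Hence a set of Brownian loops of positive measure hits $\alpha$ during $[0,\frac12]$ without leaving $B(x,\eta)$. By the support theorem, with positive probability such a loop then winds once around $\Gamma_y$, keeping at distance more than $2\eta$ from it. Let $a_k(\alpha,y)$ be the measure of the Brownian loops of this kind that are rooted in $B(y,k)$ and stay within distance $k-3$ of their root. It increases to a positive limit as $k\to\infty$.

We can therefore choose $k$ so that the following holds with probability at least $1-\delta/2$, when $x$ is uniform in $Q_0$. For each $z$ such that $Q_z$ meets $B(x,3+\lceil\|\alpha-x\|\rceil)$, we have $a_k(\alpha,y)\ge2/k$ for some $y\in\{z,z+e_1\}$. This proves (H3) for $\Sf'(\kappa,s)$.

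In $\Sf(N,s)$, we discard the vertices $v$ and the hooks $u$ whose two curves are not within uniform distance $\eta$ of each other. We also discard, for a given $v$, the hooks with $\chi(v,u)=1$. For fixed $k$, the first loss tends to zero as $N\to\infty$. The second has mean at most $d_N$. By \eqref{E:dN} and Markov's inequality, (H3) holds for large $N$.
\end{proof}

\begin{lemma}\label{L:nondeg}
We have $0<\lambda_\lk<\infty$.
\end{lemma}

\begin{proof}
Two balls of radii $r,r'\ge2$ can only meet if their centres are within distance $rr'$. By the Mecke formula, the expected number of chains of $n$ distinct vertices, starting at the source and with consecutive balls intersecting, is at most $(C\lambda\E[r^6])^n$. Hence there is no infinite cluster for small $\lambda$.

The sets in (H2) are occupied independently, each with probability at least $1-e^{-\lambda b}$. For large $\lambda$, the occupied sites and edges percolate in $\Z^3$, which produces an infinite cluster.
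\end{proof}

In the next two sections, we fix $\Lambda$ such that $[\lambda_\lk/2,2\lambda_\lk]\subset[1/\Lambda,\Lambda]$. We take $b$ from Lemma \ref{L:hyp}, then $\delta$ and $C$ from Proposition \ref{P:key}, and then $k$, $N_0$ and $K$. The estimate \eqref{E:key} then holds in all the systems of Lemma \ref{L:hyp}, with the same constants.

\section{Convergence of the gel point: Proof of Theorem \ref{T:gel}}\label{S:gel}

\begin{proof}[Proof of Theorem \ref{T:gel}, assuming Proposition \ref{P:key}]
We work in $\Sf(N,s)$. For an unlabelled vertex $v$ with root $x$, write $v^0,v^1$ for its two labelled versions. By the Russo formula,
\[
\partial_s\P(A)=\lambda\int\E[\Delta_{v^1}-\Delta_{v^0}]\,\mu(\d v).
\]
Suppose that $\Delta_{v^1}(\omega)\ne\Delta_{v^0}(\omega)$. Then $\chi(v,u)=1$ for some $u\in\omega$, and $B(u)$ meets $B(v)$. The event $A$ fails in $\omega-u$, but holds after adding $u$ and one version of $v$. Thus $\omega-u\in\Piv(x,r(v)+2r(u))$. We apply the Mecke formula to $u$, and integrate over $x$ using \eqref{E:key}, keeping the marks and the relative position fixed. This gives
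\[
|\partial_s\P(A)|\le\eps_N\,\partial_\lambda\P(A),\qquad
\eps_N=\Lambda^2K\int_{\R^3}\E\big[\chi(v,u)e^{C(r(v)+2r(u))}\big]\,\d x',
\]
where $v$ is now rooted at $0$ and $u$ at $x'$. The integrand vanishes unless $|x'|\le r(v)+r(u)$. By the Cauchy--Schwarz inequality and (H1), $\eps_N\le C'\sqrt{d_N}$, which tends to zero.

Integrating along straight lines in the $(\lambda,s)$ plane, we obtain
\[
\P_{\lambda+\eps_N,1}(A_R)\ge\P_{\lambda,0}(A_R)\qquad\text{and}\qquad\P_{\lambda+\eps_N,0}(A_R)\ge\P_{\lambda,1}(A_R)
\]
for all $R\ge2$, whenever $[\lambda,\lambda+\eps_N]\subset[1/\Lambda,\Lambda]$. Letting $R\to\infty$ shows that $|N^{3/2}\rho_c(N)-\lambda_\lk|\le\eps_N$ for large $N$.

The mean number of rings linked to a typical ring is $N^{3/2}\rho\int\P(\gamma^N\bowtie x+\gamma'^N)\,\d x$, with both rings now rooted at $0$. By \eqref{E:dN}, the integral converges to its Brownian counterpart. The latter is finite by (H1) and positive by the support theorem.
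\end{proof}

\section{Strict inequality: Proof of Theorem \ref{T:strict}}\label{S:strict}

\begin{proof}[Proof of Theorem \ref{T:strict}, assuming Proposition \ref{P:key}]
We work in $\Sf'(\kappa,s)$ with $\lambda\in[1/\Lambda,\Lambda]$. Our aim is to choose $\kappa\ge k$ and $c>0$ so that, for all $s$ and all large $R$,
\begin{equation}\label{E:AG}
\partial_s\P(A)\ge c\,\partial_\lambda\P(A).
\end{equation}

\smallskip
\noindent\textbf{Localising the pivotal vertices.}
If a vertex $v$ rooted at $x$ is pivotal, then $\Piv(x,r(v))$ occurs. By \eqref{E:key},
\[
I\le\int\P(\Piv(x,L))\,\d x+KI\,\E[e^{Cr};r>L].
\]
Fix $L$ so that the last term is at most $I/2$. Let $F$ be the event that some ball meeting $B(0,L)$ has radius larger than $\kappa$. The constants in Corollary \ref{C:local} do not depend on $\kappa$. We can therefore fix an integer $\kappa\ge\max(k,L)$ such that $\int\P(\Piv(x,L)\cap F_x)\,\d x\le I/8$.

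\smallskip
\noindent\textbf{A polygon linking all nearby loops.}
Almost surely, there is a rational polygon $\Gamma$ rooted at $0$, with $2\kappa\le\|\Gamma\|\le4\kappa$, which avoids all loops of $\omega$ and is linked with every loop contained in $B(0,3\kappa)$. Indeed, there are finitely many such loops. By Lemma \ref{L:linkable}, each is linked with a rational triangle in $B(0,4\kappa)$. The linking numbers with these loops are thus nonzero linear forms on the group of integer combinations of the triangles, and some combination lies in none of their kernels. We turn it into a single polygon by adding segments from $0$ that are traversed in both directions. One more such segment ensures that $\|\Gamma\|\ge2\kappa$.

Given a finite family $\mathcal P$ of rational polygons rooted at $0$ with $2\kappa\le\|\Gamma\|\le4\kappa$, and $\eps\in(0,1)$, let $F'$ be the event that no $\Gamma\in\mathcal P$ is both at distance more than $\eps$ from all loops and linked with every loop in $B(0,3\kappa)$. This event is increasing and is determined by the vertices whose balls meet $B(0,5\kappa)$. Its probability at intensity $\Lambda$ can be made arbitrarily small by enlarging $\mathcal P$ and decreasing $\eps$. By Corollary \ref{C:local} with radius $5\kappa$, we can fix $\mathcal P$ and $\eps$ so that
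\begin{equation}\label{E:good}
\int\P\big(\Piv(x,L)\setminus(F_x\cup F'_x)\big)\,\d x\ge I/4 .
\end{equation}

\smallskip
\noindent\textbf{Inserting a thin loop.}
On the event in \eqref{E:good}, choose $\Gamma\in\mathcal P$ witnessing the failure of $F'_x$. Let $v$ be rooted at $x$, with its loop within uniform distance $\eps$ of $x+\Gamma$. Such marks have probability at least $c_1>0$, uniformly over $\mathcal P$. The loop of $v$ intersects no other loop, and $\kappa<r(v)\le4\kappa+3$.

With label $0$, the vertex $v$ is mute, so it is adjacent to no vertex. For large $R$ it is adjacent to at most one terminal, so $\Delta_{v^0}=0$. With label $1$, it is adjacent to every vertex whose ball meets $B(x,L)$, since these vertices have radius at most $\kappa$ and lie in $B(x,3\kappa)$. It is also adjacent to any terminal that meets $B(x,L)$. Hence $\Delta_{v^1}=1$.

We always have $\Delta_{v^1}\ge\Delta_{v^0}$. The Russo formula and \eqref{E:good} therefore give $\partial_s\P(A)\ge\lambda c_1I/4$, which is \eqref{E:AG}.

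\smallskip
\noindent\textbf{Conclusion.}
We may assume that $c\le\lambda_\lk/2$. Integrating \eqref{E:AG} gives
\[
\P_{\lambda_\lk-c/2,\,1}(A_R)\ge\P_{\lambda_\lk+c/2,\,0}(A_R).
\]
The left hand side tends to zero as $R\to\infty$, because $s=1$ is the Brownian model. At $s=0$, any two vertices with intersecting loops are still adjacent. Therefore $\lambda_\cap\ge\lambda_\lk+c/2$.
\end{proof}

\section{Proof of Proposition \ref{P:key}}\label{S:key}

We first treat the case where both clusters can be hooked to the lattice. The irregular vertices are then removed one at a time, which leads to a contracting inequality.

\subsection{Connecting two hooked clusters}

For sites $y,y'$, let $E(y,y')$ be the event that $A$ fails and that:
\begin{itemize}
\item the source meets $Q_y$, or $\Xc$ contains a vertex hooked to $y$;
\item the sink meets $Q_{y'}$, or $\Yc$ contains a vertex hooked to $y'$.
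\end{itemize}

\begin{lemma}\label{L:surgery}
There are $C_1=C_1(b,\Lambda)$ and $K_1=K_1(b,\Lambda,k)$ such that, for all $w\in\Z^3$,
\[
\sum_{y\in\Z^3}\P(E(y,y+w))\le K_1e^{C_1|w|_1}I .
\]
\end{lemma}

\begin{proof}
Put $y'=y+w$. Choose, covariantly in $y$, a lattice path containing $y$ and $y'$, with at least one and at most $|w|_1+1$ edges. Its sites and edges index $n\le2|w|_1+3$ of the sets in (H2), which we call $O^1,\dots,O^n$. For a set $U$ of vertices, write $I(U)=\int_U\E[\Delta_v]\,\mu(\d v)$.

Starting from $\omega_0=\omega$, obtain $\omega_i$ from $\omega_{i-1}$ as follows. If $O^i$ is occupied, do nothing. Otherwise add one vertex, sampled from the normalised restriction of $\mu$ to $O^i$. This moves the mass of configurations with no vertex in $O^i$ to those with exactly one, where it creates the density $1+1/(\lambda\mu(O^i))$. The sets are disjoint, so the law of each $\omega_i$ has density at most
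\[
\Theta=(1+\Lambda/b)^n
\]
with respect to the law of $\omega$. In $\omega_n$, all vertices of $O^1\cup\dots\cup O^n$ lie in one cluster $\mathcal C$. We split $E(y,y')$ into three cases.

\smallskip
\noindent\textbf{Case 1: $A$ holds in $\omega_n$.}
One of the added vertices was pivotal when it was added. This has probability at most $\Theta b^{-1}\sum_iI(O^i)$.

\smallskip
\noindent\textbf{Case 2: $A$ fails in $\omega_n$ and $\mathcal C$ contains a terminal.}
Suppose that it contains the source. The sink cannot meet $Q_{y'}$, for it would then be adjacent to $O_{y'}$. So the cluster of the sink contains a vertex hooked to $y'$. Each of the corresponding hooks is pivotal for $\omega_n$, and they have measure at least $1/k$. Together with the symmetric situation, this case has probability at most $k\Theta\,(I(H_y)+I(H_{y'}))$.

\smallskip
\noindent\textbf{Case 3: $A$ fails in $\omega_n$ and $\mathcal C$ contains no terminal.}
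The source does not meet $Q_y$ and the sink does not meet $Q_{y'}$. So there are sets $U\subset H_y$ and $U'\subset H_{y'}$, of measure at least $1/k$, whose vertices are adjacent to the cluster of the source and of the sink respectively.

Call $u\in H_y$ a \emph{gate} of a configuration containing it if the source is connected to a vertex of $O_y$, but not after $u$ is removed. A configuration has at most one gate. Indeed, a path from the source to $O_y$ would visit both of two gates, and could step from the first one directly into $O_y$.

Let $u\in U$. If $u$ is not pivotal for $\omega_n$, then it is a gate of $\omega_n+u$, and every $u'\in U'$ is pivotal for $\omega_n+u$. Hence, in this case,
\[
\frac1k\le\int_{H_y}\Delta_u(\omega_n)\,\mu(\d u)+k\int_{H_y}\mathbf 1\{u\text{ is a gate of }\omega_n+u\}\int_{H_{y'}}\Delta_{u'}(\omega_n+u)\,\mu(\d u')\,\mu(\d u).
\]
Take expectations and replace $\omega_n$ by $\omega$, at the cost of a factor $\Theta$. The Mecke formula and the uniqueness of the gate show that this case has probability at most $k\Theta I(H_y)+k^2\Theta\Lambda I(H_{y'})$.

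\smallskip
We now sum over $y$. The translates of each $O^i$ are disjoint, and a vertex belongs to at most $(2k+1)^3$ of the sets $H_y$. The total is at most $C(b,\Lambda,k)\,n\Theta I$. The exponential rate of $n\Theta$ depends only on $b$ and $\Lambda$, as required.
\end{proof}

\subsection{Removing the irregular vertices}

\begin{proof}[Proof of Proposition \ref{P:key}]
Define
\[
T(z,z')=\P(A\text{ fails},\ \Xc\text{ reaches }Q_z,\ \Yc\text{ reaches }Q_{z'}),\qquad t(w)=\sum_{z\in\Z^3}T(z,z+w).
\]
When $A$ fails, the balls of $\Xc$ lie in $B(0,R)$. So $t$ is a bounded function, and
\[
t_*:=\sup_we^{-C_1|w|_1}t(w)<\infty .
\]

On the event defining $T(z,z')$, follow a path in $\Xc$ from the source to $Q_z$. Let $o$ be its first element that meets $Q_z$, which may be the source itself. Define $o'$ in $\Yc$ similarly. If each of $o,o'$ is a terminal or a regular vertex, then $E(y,y')$ occurs for one of the four pairs with $y\in\{z,z+e_1\}$ and $y'\in\{z',z'+e_1\}$.

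Suppose instead that $o$ is an irregular vertex. In $\omega-o$, the event $A$ still fails and the cluster of the sink is unchanged. The predecessor of $o$ on the path is still in the cluster of the source, so this cluster reaches a cube that meets $B(o)$. By the Mecke formula, this situation has probability at most $\sum_h\psi(h)T(z+h,z')$, where
\[
\psi(h)=\lambda\,\mu\{v\text{ irregular}:B(v)\text{ meets both $Q_0$ and $Q_h$}\}.
\]
The same argument applies to $o'$. Summing over $z$ and using Lemma \ref{L:surgery}, we get
\begin{equation}\label{E:contract}
t(w)\le4K_1e^{C_1(|w|_1+1)}I+\sum_h\psi(h)\big(t(w-h)+t(w+h)\big).
\end{equation}

A ball of radius $r$ meets at most $(2r+2)^3$ cubes, and their centres are within $\ell^1$-distance $6r+3$ of each other. By translation invariance, the Cauchy--Schwarz inequality, (H1) and (H3),
\[
\sum_h\psi(h)e^{C_1|h|_1}\le\Lambda\int_{\{v\text{ irregular, rooted in }Q_0\}}(2r+2)^6e^{C_1(6r+3)}\,\d\mu\le C(b,\Lambda)\sqrt\delta .
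\]
Since $C_1$ does not depend on $k$, we can choose $\delta=\delta(b,\Lambda)$ so that the right hand side is at most $1/4$. Then \eqref{E:contract} gives $t_*\le4K_1e^{C_1}I+t_*/2$, that is, $t_*\le8K_1e^{C_1}I$.

Finally, $\P(\Piv(x,L))$ is at most the sum of $T(z,z')$ over the pairs of cubes meeting $B(x,L)$. Integrating over $x$,
\[
\int\P(\Piv(x,L))\,\d x\le(2L+1)^3\sum_{|w|_\infty\le2L+1}t(w)\le Ke^{CL}I,
\]
with $C=C(b,\Lambda)$ and $K=K(b,\Lambda,k)$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{AG} M. Aizenman and G. Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic models. \emph{J. Stat. Phys.} 63 (1991), 817--835.

\bibitem{BR} R. N. Bhattacharya and R. Ranga Rao. \emph{Normal approximation and asymptotic expansions}. Wiley, 1976.

\bibitem{Chang} Y. Chang. Supercritical loop percolation on $\Z^d$ for $d\ge3$. \emph{Stochastic Process. Appl.} 127 (2017), 3159--3186.

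\bibitem{CTV} K. Costello, T. Tao and V. Vu. Random symmetric matrices are almost surely nonsingular. \emph{Duke Math. J.} 135 (2006), 395--413.

\bibitem{dG} P.-G. de Gennes. \emph{Scaling concepts in polymer physics}. Cornell University Press, 1979.

\bibitem{Diao} Y. Diao. Unsplittability of random links. \emph{J. Knot Theory Ramifications} 3 (1994).

\bibitem{DHKVA} Y. Diao, K. Hinson, R. Kaplan, M. Vazquez and J. Arsuaga. The effects of density on the topological structure of the mitochondrial DNA from trypanosomes. \emph{J. Math. Biol.} 64 (2012), 1087--1108.

\bibitem{DJ} Y. Diao and E. J. Janse van Rensburg. Percolation of linked circles. In \emph{Topology and geometry in polymer science}, IMA Vol. Math. Appl. 103, Springer, 1998.

\bibitem{DRT} H. Duminil-Copin, A. Raoufi and V. Tassion. Subcritical phase of $d$-dimensional Poisson--Boolean percolation and its vacant set. \emph{Ann. H. Lebesgue} 3 (2020), 677--700.

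\bibitem{DSS} P. Duncan, B. Schweinhart and D. Sivakoff. Disks, surfaces, and entanglement percolation. Preprint, arXiv:2512.16015.

\bibitem{Erdos} P. Erd\H os. On a lemma of Littlewood and Offord. \emph{Bull. Amer. Math. Soc.} 51 (1945), 898--902.

\bibitem{EMP} D. Erhard, J. Mart\'inez and J. Poisat. Brownian paths homogeneously distributed in space: percolation phase transition and uniqueness of the unbounded cluster. \emph{J. Theoret. Probab.} 30 (2017), 784--812.

\bibitem{FLS} J. Fischer, M. Lang and J.-U. Sommer. The formation and structure of Olympic gels. \emph{J. Chem. Phys.} 143 (2015), 243114.

\bibitem{GH} G. Grimmett and A. Holroyd. Entanglement in percolation. \emph{Proc. London Math. Soc.} 81 (2000), 485--512.

\bibitem{JL} A. Jego and T. Lupu. Three-dimensional Brownian loop soup clusters. Preprint, arXiv:2601.04840.

\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson process}. Cambridge University Press, 2018.

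\bibitem{MP} P. M\"orters and Y. Peres. \emph{Brownian motion}. Cambridge University Press, 2010.

\bibitem{PS} S. Port and C. Stone. \emph{Brownian motion and classical potential theory}. Academic Press, 1978.

\bibitem{RGG} E. Rapha\"el, C. Gay and P.-G. de Gennes. Progressive construction of an ``Olympic'' gel. \emph{J. Stat. Phys.} 89 (1997), 111--118.

\bibitem{SM} T. Sakaue and D. Michieletto. The polymer physics of kinetoplast DNA as a polymerised membrane. Preprint, arXiv:2607.23410.

\end{thebibliography}
}

\end{document}
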